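\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}

\title{Quasi-developable $\beta$-spaces are developable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54E30, 54D20, 54E18, 54E20, 54G20}
\keywords{quasi-development, Moore space, $\beta$-space, weakly $\theta$-refinable,
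point-countable base, ladder system}

\begin{document}

\begin{abstract}
A $T_1$ space is a \emph{$\beta$-space} if its points can be given neighbourhoods $g(k,y)$,
for $k<\oo$, in such a way that a sequence $(y_k)_{k<\oo}$ clusters whenever the sets
$g(k,y_k)$ have a common point. We prove that every quasi-developable $\beta$-space is
developable, which settles a question from the 1970s. The same method shows that every weakly
$\theta$-refinable $\beta$-space is $\theta$-refinable, and that such a space is
semi-stratifiable if it has a quasi-$G_\delta$-diagonal.

The corresponding statements for point-countable families are false. Using a ladder system on
$\omg$, we show that the strictly increasing $\oo$-sequences of countable ordinals form a
$\beta$-space. This space is zero-dimensional, \v Cech-complete and has a point-countable base,
but it is neither developable nor weakly $\theta$-refinable. All results are proved in ZFC.
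\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sequence $(\mc G_n)_{n<\oo}$ of families of open subsets of a space $X$ is a
\emph{quasi-development} if, for every point $x$ and every neighbourhood $U$ of $x$, there is
an $n$ with
\[
x\in\st(x,\mc G_n)\subseteq U.
\]
Here $\st(x,\mc G)$ is the union of those members of $\mc G$ which contain $x$. If every
$\mc G_n$ covers $X$, the sequence is a \emph{development}; the regular developable spaces are
the Moore spaces. The covering requirement makes a real difference. For instance, the Michael
line is quasi-developable and paracompact, but it is not developable.

Many metrization and developability theorems combine a condition on bases with a weak form of
countable compactness. One of the weakest such forms was isolated by R.~E.~Hodel.

\begin{dfn}\cite{Ho71}\label{dfn:beta}
A space $X$ is a \emph{$\beta$-space} if one can assign open sets $g(k,y)\ni y$ to all
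$k<\oo$ and $y\in X$ so that the following holds: if $x\in g(k,y_k)$ for every $k<\oo$, then
the sequence $(y_k)_{k<\oo}$ has a cluster point in $X$.
\end{dfn}

The cluster point is not required to be $x$, so every countably compact space qualifies, with
$g(k,y)=X$. The class also contains all developable spaces and, more generally, all
semi-stratifiable spaces and all $w\Delta$-spaces. It coincides with the class of monotonically
countably metacompact spaces \cite{GKS}.

Thus a developable space is both quasi-developable and a $\beta$-space, and this paper is about
the converse:
\begin{center}
\emph{is every quasi-developable $\beta$-space developable?}
\end{center}
The question goes back to the work on generalizations of developable spaces in the 1970s; see
\cite{BB,FL,Ho74} for that work, and \cite{Gr,LY} for general background. As far as we know, it
has remained open, even for regular $w\Delta$-spaces.

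\medskip

The closest earlier results are the following (the terms are defined at the end of this
section). The first two give a positive answer under an additional hypothesis.

\begin{enumerate}[(I)]
\item\label{it:bennett} A quasi-developable space is developable if and only if it is perfect
(Bennett \cite{Be}).
\item\label{it:hodel} A regular, $\theta$-refinable $\beta$-space with a
quasi-$G_\delta$-diagonal is semi-stratifiable, and hence perfect (Hodel \cite{Ho74}).
\end{enumerate}

A quasi-development supplies the diagonal condition in (\ref{it:hodel}). It does not supply
$\theta$-refinability, but only its weak version \cite{BL}. For countably compact spaces, the
weak version was known to be enough.

\begin{enumerate}[(I)]
\setcounter{enumi}{2}
\item\label{it:ww} A countably compact, weakly $\theta$-refinable space is compact. This
remains true if finite order is replaced by countable order in the definition of weak
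$\theta$-refinability (Wicke and Worrell \cite{WW76}).
\end{enumerate}

There is also a companion of (\ref{it:hodel}) for point-countable bases.

\begin{enumerate}[(I)]
\setcounter{enumi}{3}
\item\label{it:pc} A regular, $\theta$-refinable $\beta$-space with a point-countable base is
developable (Hodel; see \cite[Section 7]{Gr}).
\end{enumerate}

\subsubsection*{Refinements and developments}
Section \ref{sec:refine} contains our main tool, a compactness lemma for countable families of
closed sets in a $\beta$-space. We use it there to prove that every weakly $\theta$-refinable
$\beta$-space is $\theta$-refinable (Theorem \ref{thm:refine}). This carries the first half of
(\ref{it:ww}) over to all $\beta$-spaces. In Section \ref{sec:develop}, we answer the question:
every quasi-developable $\beta$-space is developable (Theorem \ref{thm:main}). In fact,
(\ref{it:hodel}) holds with weak $\theta$-refinability and without regularity
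(Theorem \ref{thm:semi}).

\subsubsection*{Point-countable bases}
In Section \ref{sec:example}, we show that the strictly increasing sequences in $\omega_1^\oo$
form a $\beta$-space which has a point-countable base and is not weakly $\theta$-refinable.
Consequently, $\theta$-refinability cannot be omitted from (\ref{it:pc}). Also, unlike in
(\ref{it:ww}), finite order cannot be relaxed to countable order in the hypothesis of
Theorem \ref{thm:refine}. Section \ref{sec:problems} discusses what this example leaves open.

\subsection*{Notations and terminology}
All spaces are $T_1$, and further separation axioms are assumed only where stated. A
\emph{cluster point} of $(y_k)_{k<\oo}$ is a point each neighbourhood of which contains $y_k$
for infinitely many $k$. A space is \emph{perfect} if its open sets are $F_\sigma$.

Let $\mc V$ be a family of open subsets of $X$. The \emph{order} $\ord(x,\mc V)$ is the number
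of members of $\mc V$ containing $x$. The sets
\[
A(\mc V)=\{x:\ord(x,\mc V)=0\}\quad\text{and}\quad B(\mc V)=\{x:\ord(x,\mc V)\leq 1\}
\]
are closed. If $\ord(x,\mc V)=1$, then $\mc V(x)$ denotes the member of $\mc V$ containing $x$;
for all other $x$ we put $\mc V(x)=X$. We call $\mc V$ a \emph{partial refinement} of $\mc U$ if
each member of $\mc V$ lies in a member of $\mc U$. Partial refinements always consist of open
sets, but they need not cover anything.

The space $X$ is \emph{weakly $\theta$-refinable} if every open cover has partial refinements
$\mc V_n$, $n<\oo$, such that each $x\in X$ satisfies $0<\ord(x,\mc V_n)<\oo$ for some $n$. It is
\emph{$\theta$-refinable}, or \emph{submetacompact}, if moreover each $\mc V_n$ can be chosen to
cover $X$. We say that $X$ has a \emph{quasi-$G_\delta$-diagonal} if there are families
$\mc G_n$, $n<\oo$, of open sets such that for any $x\neq y$ there is an $n$ with
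$x\in\st(x,\mc G_n)\subseteq X\setm\{y\}$.

A \emph{$\beta$-function} is a map $g$ as in Definition \ref{dfn:beta} which also satisfies
$g(k+1,y)\subseteq g(k,y)$. Shrinking the neighbourhoods $g(k,y)$ preserves the property in
Definition \ref{dfn:beta}, so every $\beta$-space has a $\beta$-function. For $C\subseteq X$ we
write
\[
g[k,C]=\bigcup\{g(k,y):y\in C\}.
\]
A space is \emph{semi-stratifiable} if it has a $\beta$-function such that $y_k\to x$ whenever
$x\in g(k,y_k)$ for all $k$ (this is Creede's characterization \cite{Cr}). It is a
\emph{$w\Delta$-space} if it has open covers $\mc G_k$, $k<\oo$, such that $(y_k)_{k<\oo}$ has a
cluster point whenever $y_k\in\st(x,\mc G_k)$ for some fixed $x$ and all $k$. In that case
$g(k,y)=\st(y,\mc G_k)$ satisfies Definition \ref{dfn:beta}.

The next statements come from \cite{Be,BL}. Their proofs are short, so we include them.

\begin{fact}\label{fact:basic}
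Let $X$ be a space.
\begin{enumerate}
\item\label{f:one} Suppose that $X$ is weakly $\theta$-refinable and that $\mc G$ is a family of
open sets covering a closed set $C$. Then $\mc G$ has countably many partial refinements such
that each point of $C$ has order $1$ in one of them.
\item\label{f:two} If $X$ is quasi-developable, then $X$ is weakly $\theta$-refinable and has a
quasi-$G_\delta$-diagonal.
\item\label{f:three} If $X$ is quasi-developable and perfect, then $X$ is developable.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Apply the definition to the cover $\mc G\cup\{X\setm C\}$, and remove from the resulting
families $\mc V_n$ all sets which miss $C$. For $m\geq1$, let $\mc V_{n,m}$ consist of the
intersections of $m$ distinct members of $\mc V_n$. These are partial refinements of $\mc G$,
and $\ord(x,\mc V_n)=m$ implies $\ord(x,\mc V_{n,m})=1$.

(2) Since $X$ is $T_1$, a quasi-development $(\mc G_n)_{n<\oo}$ witnesses the diagonal
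condition. Given an open cover $\{U_\alpha:\alpha<\kappa\}$, let $\rho(x)$ be the least $\alpha$
with $x\in U_\alpha$, and put
\[
V_{n,\alpha}=\bigcup\{\st(z,\mc G_n):\rho(z)=\alpha\text{ and }\st(z,\mc G_n)\subseteq U_\alpha\}.
\]
For $x\in X$, choose $n$ with $x\in\st(x,\mc G_n)\subseteq U_{\rho(x)}$. Then
$x\in V_{n,\rho(x)}$. If $z$ witnesses that $x\in V_{n,\alpha}$, then $x\in U_\alpha$ and
$z\in\st(x,\mc G_n)\subseteq U_{\rho(x)}$, so $\rho(x)\leq\alpha=\rho(z)\leq\rho(x)$. Hence $x$
has order $1$ in $\{V_{n,\alpha}:\alpha<\kappa\}$.

(3) Write $\bigcup\mc G_n=\bigcup_{m<\oo}H_{n,m}$ with each $H_{n,m}$ closed. The covers
$\mc G_n\cup\{X\setm H_{n,m}\}$ form a development.
\end{proof}

\section{Refinement results for \texorpdfstring{$\beta$}{beta}-spaces}\label{sec:refine}

The aim of this section is to prove that the two versions of $\theta$-refinability agree on
$\beta$-spaces.

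\begin{thm}\label{thm:refine}
Every weakly $\theta$-refinable $\beta$-space is $\theta$-refinable.
\end{thm}

Collectionwise normal, $\theta$-refinable spaces are paracompact \cite{WW65}. Moreover,
Tychonoff $\theta$-refinable $w\Delta$-spaces are strict $p$-spaces \cite{Bu}. So we obtain the
following.

\begin{cor}
Let $X$ be weakly $\theta$-refinable. If $X$ is a collectionwise normal $\beta$-space, then $X$
is paracompact. If $X$ is a Tychonoff $w\Delta$-space, then $X$ is a strict $p$-space.
\end{cor}

A standard way to prove results like (\ref{it:ww}) is to take a maximal filter of closed sets
and use that its countable subfamilies have nonempty intersection. In a $\beta$-space, a
decreasing sequence of nonempty closed sets $C_k$ is guaranteed to have a common point only when
some $x$ lies in every $g[k,C_k]$. We will arrange this by building the filter around a given
point $x$, inside a countable family of closed sets which does not depend on $x$.

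\begin{dfn}
Let $g$ be a $\beta$-function on $X$. A countable family $\mc C$ of closed subsets of $X$ is
\emph{$g$-stable} if $X\in\mc C$, the family $\mc C$ is closed under finite intersections, and
$X\setm g[k,C]\in\mc C$ for all $C\in\mc C$ and $k<\oo$.
\end{dfn}

Closing off in $\oo$ steps, we can extend any countable family of closed sets to a $g$-stable
one. All of our positive results rest on the next lemma.

\begin{lemma}\label{lm:key}
Let $g$ be a $\beta$-function on $X$, let $\mc C$ be $g$-stable and let $x\in X$. Suppose that
$\mc A\subseteq\mc C$ and that
\[
\mc A\cup\{H\in\mc C:x\in H\}
\]
has the finite intersection property. Then there is a point $y$ which lies in every member of
$\mc A$ and satisfies the following:
\begin{enumerate}
\item\label{k:one} if $D\in\mc C$ and $y\notin D$, then $y\in C\subseteq X\setm D$ for some
$C\in\mc C$;
\item\label{k:two} if $y\in C\in\mc C$ and $V$ is a neighbourhood of $y$, then
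$x\in g[k,C\cap V]$ for all $k<\oo$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the displayed family to a maximal $\mc F\subseteq\mc C$ with the finite intersection
property. By maximality, $\mc F$ is closed under finite intersections, and each member of
$\mc C\setm\mc F$ is disjoint from some member of $\mc F$.

We have $x\in g[k,C]$ for all $C\in\mc F$ and $k<\oo$. Indeed, otherwise $X\setm g[k,C]$ is a
member of $\mc C$ which contains $x$. It then belongs to $\mc F$, although it is disjoint from
$C$.

List $\mc F$ as $\{F_k:k<\oo\}$, allowing repetitions. By the previous paragraph, we can choose
\[
y_k\in F_0\cap\dots\cap F_k\quad\text{with}\quad x\in g(k,y_k).
\]
Let $y$ be a cluster point of $(y_k)_{k<\oo}$. Each member of $\mc F$ is closed and contains
$y_k$ for all large $k$, so it contains $y$. Each member of $\mc C\setm\mc F$ is disjoint from a
member of $\mc F$, so it does not contain $y$. Therefore
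\[
\mc F=\{C\in\mc C:y\in C\},
\]
and (\ref{k:one}) follows. For (\ref{k:two}), note that $C\in\mc F$, so there is an $l\geq k$
with $y_l\in C\cap V$. Then $x\in g(l,y_l)\subseteq g(k,y_l)\subseteq g[k,C\cap V]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refine}]
Let $\mc U$ be an open cover of a weakly $\theta$-refinable $\beta$-space $X$. By
Fact \ref{fact:basic}(\ref{f:one}), there are partial refinements $\mc V_n$, $n<\oo$, of $\mc U$
such that the sets
\[
X_n=B(\mc V_n)\setm A(\mc V_n)=\{y:\ord(y,\mc V_n)=1\}
\]
cover $X$. Take a $\beta$-function $g$ and shrink it so that
\begin{equation}\label{eq:shrink}
g(k,y)\subseteq\mc V_n(y)\quad\text{for all }y\in X\text{ and }n\leq k.
\end{equation}
Then fix a $g$-stable family $\mc C$ containing all the sets $A(\mc V_n)$ and $B(\mc V_n)$.

Let $P$ be the countable set of triples $(n,C,k)$ such that $n\leq k<\oo$, $C\in\mc C$ and
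$C\subseteq X_n$. For $p=(n,C,k)\in P$, put
\[
\mc W_p=\{g[k,C\cap V]:V\in\mc V_n\}\quad\text{and}\quad O_p=\bigcup\mc W_p=g[k,C].
\]
By (\ref{eq:shrink}), $g[k,C\cap V]\subseteq V$, so $\mc W_p$ is a partial refinement of $\mc U$.
Also, $X\setm O_p\in\mc C$.

\begin{clm}\label{clm:finite}
If $x\in X$, $C\in\mc C$ and $C\subseteq X_n$, then $\ord(x,\mc W_{(n,C,k)})$ is finite for some
$k\geq n$.
\end{clm}

\begin{proof}
Suppose not. Since $g$ is decreasing in $k$, for every $k<\oo$ there are infinitely many
$V\in\mc V_n$ with $x\in g[k,C\cap V]$. So we can pick distinct sets $V_k\in\mc V_n$ and points
$y_k\in C\cap V_k$ with $x\in g(k,y_k)$. Let $y$ be a cluster point of $(y_k)_{k<\oo}$. Then
$y\in C$, so $y\in V$ for some $V\in\mc V_n$. Each $y_k$ has order $1$ in $\mc V_n$, and hence
$y_k\in V$ only if $V_k=V$. This happens for at most one $k$, a contradiction.
\end{proof}

Whenever $H\in\mc C$ and $J\subseteq P$ is a finite set with $H\subseteq\bigcup_{p\in J}O_p$, let
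\[
\mc W_{H,J}=\{U\setm H:U\in\mc U\}\cup\bigcup_{p\in J}\mc W_p.
\]
These are countably many open covers of $X$, and each of them refines $\mc U$. It remains to
prove the following.

\begin{clm}
Every $x\in X$ has finite order in some $\mc W_{H,J}$.
\end{clm}

\begin{proof}
Let $P_x=\{p\in P:\ord(x,\mc W_p)<\oo\}$. It suffices to find $H\in\mc C$ and a finite
$J\subseteq P_x$ with $x\in H\subseteq\bigcup_{p\in J}O_p$, because $x$ then lies in none of the
sets $U\setm H$.

If there is no such pair, then Lemma \ref{lm:key} applies to $x$ and
$\mc A=\{X\setm O_p:p\in P_x\}$. Let $y$ be the resulting point, so that $y\notin O_p$ for all
$p\in P_x$. Choose $n$ with $y\in X_n$. As $y\notin A(\mc V_n)$, Lemma \ref{lm:key}(\ref{k:one})
gives a set $C'\in\mc C$ with $y\in C'\subseteq X\setm A(\mc V_n)$. Now $C=C'\cap B(\mc V_n)$
belongs to $\mc C$, and $y\in C\subseteq X_n$. By Claim \ref{clm:finite}, $p=(n,C,k)\in P_x$ for
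some $k$. But $y\in C\subseteq O_p$, a contradiction.
\end{proof}

Thus $X$ is $\theta$-refinable.
\end{proof}

\section{Developability results for \texorpdfstring{$\beta$}{beta}-spaces}\label{sec:develop}

We now turn to the question from the introduction.

\begin{thm}\label{thm:main}
Every quasi-developable $\beta$-space is developable.
\end{thm}

For regular spaces, this already follows from Theorem \ref{thm:refine}, Fact \ref{fact:basic}
and Hodel's theorem (\ref{it:hodel}). A second application of Lemma \ref{lm:key} gives a direct
proof for all $T_1$ spaces, together with the following strengthening of (\ref{it:hodel}).

\begin{thm}\label{thm:semi}
Every weakly $\theta$-refinable $\beta$-space with a quasi-$G_\delta$-diagonal is perfect and
semi-stratifiable.
\end{thm}

Collectionwise normal developable spaces are metrizable \cite{Bi}, so Theorem \ref{thm:main}
has the following consequences.

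\begin{cor}
A regular space is a Moore space if and only if it is a quasi-developable $\beta$-space. In
particular, every regular quasi-developable $w\Delta$-space is a Moore space. A space is
metrizable if and only if it is a collectionwise normal, quasi-developable $\beta$-space.
\end{cor}

Some covering assumption is needed in Theorem \ref{thm:semi}: under CH, Alster, Burke and Davis
\cite{ABD} constructed a regular $w\Delta$-space with a $G_\delta$-diagonal which is not
developable, whereas regular semi-stratifiable $w\Delta$-spaces are developable \cite{Cr}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $X$ be such a space, let $g$ be a $\beta$-function on $X$, and let $(\mc G_n)_{n<\oo}$
witness the diagonal condition.

\begin{clm}\label{clm:perfect}
$X$ is perfect.
\end{clm}

\begin{proof}
Fix a closed set $F\subseteq X$. If $I$ is a finite set of families of open sets, we write
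\[
g_I(k,y)=g(k,y)\cap\bigcap_{\mc V\in I}\mc V(y).
\]
We choose a countable family $\mc C$ of closed sets and a nonempty countable set $\mf V$ of
families of open sets such that
\begin{enumerate}[(a)]
\item\label{c:a} $\mc C$ is closed under finite intersections and contains $X$, $F$ and every
$A(\mc G_n)$;
\item\label{c:b} $B(\mc V)\in\mc C$ for all $\mc V\in\mf V$;
\item\label{c:c} if $C\in\mc C$ and $C\subseteq\bigcup\mc G_n$, then each point of $C$ has order
$1$ in some $\mc V\in\mf V$ which is a partial refinement of $\mc G_n$;
\item\label{c:d} $X\setm g_I[k,C]\in\mc C$ for all $C\in\mc C$, $k<\oo$ and finite
$I\subseteq\mf V$.
\end{enumerate}
By Fact \ref{fact:basic}(\ref{f:one}), each instance of (\ref{c:c}) asks for only countably many
families. So $\mc C$ and $\mf V$ are obtained by closing off simultaneously in $\oo$ steps.

List $\mf V$ as $\{\mc V_i:i<\oo\}$ and define
\[
h(k,y)=g(k,y)\cap\bigcap_{i\leq k}\mc V_i(y).
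\]
Then $h$ is a $\beta$-function, and $\mc C$ is $h$-stable by (\ref{c:a}) and (\ref{c:d}). We show
that
\[
X\setm F=\bigcup\{H\in\mc C:H\cap F=\emptyset\},
\]
which proves the claim because $\mc C$ is countable.

Suppose that $x\notin F$ but every $H\in\mc C$ containing $x$ meets $F$. Apply
Lemma \ref{lm:key} to $h$, $\mc C$, $x$ and $\mc A=\{F\}$ to get a point $y\in F$. Since
$y\neq x$, there is an $n$ with
\[
y\in\st(y,\mc G_n)\subseteq X\setm\{x\}.
\]
In particular $y\notin A(\mc G_n)$, so by Lemma \ref{lm:key}(\ref{k:one}) there is a $C\in\mc C$
with $y\in C\subseteq\bigcup\mc G_n$. By (\ref{c:c}), $\ord(y,\mc V_i)=1$ for some $i$ such that
$\mc V_i$ is a partial refinement of $\mc G_n$. Put $V=\mc V_i(y)$. Then
$V\subseteq\st(y,\mc G_n)$, and so $x\notin V$.

On the other hand, $y\in B(\mc V_i)\in\mc C$. By Lemma \ref{lm:key}(\ref{k:two}), there is a
$z\in B(\mc V_i)\cap V$ with $x\in h(i,z)$. The set $V$ is the only member of $\mc V_i$
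containing $z$. Hence $x\in h(i,z)\subseteq\mc V_i(z)=V$, a contradiction.
\end{proof}

The remaining steps are standard; compare \cite{BL} and \cite{Ho71}.

\begin{clm}\label{clm:discrete}
There are discrete families $\mc D_i$, $i<\oo$, of closed sets such that for any $x\neq y$, some
member of $\bigcup_{i<\oo}\mc D_i$ contains $x$ but not $y$.
\end{clm}

\begin{proof}
By Claim \ref{clm:perfect}, $\bigcup\mc G_n$ is a countable union of closed sets. So
Fact \ref{fact:basic}(\ref{f:one}) gives countably many partial refinements of $\mc G_n$ such
that each point of $\bigcup\mc G_n$ has order $1$ in one of them. For each of these partial
refinements $\mc V$, use Claim \ref{clm:perfect} again to write $B(\mc V)\setm A(\mc V)$ as a
countable union of closed sets $C$. For each such $C$, the sets $C\cap V$ with $V\in\mc V$ are
relatively open and partition $C$. Hence they form a discrete family of closed subsets of $X$.
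Let $(\mc D_i)_{i<\oo}$ list all the families obtained in this way, for all $n$.

If $x\in\st(x,\mc G_n)\subseteq X\setm\{y\}$, then $x$ lies in one of the sets $C\cap V$ obtained
from $\mc G_n$. This set is contained in $\st(x,\mc G_n)$, so it omits $y$.
\end{proof}

Finally, define a $\beta$-function by
\[
g^*(k,y)=g(k,y)\setm\bigcup\{D\in\mc D_0\cup\dots\cup\mc D_k:y\notin D\},
\]
and suppose that $x\in g^*(k,y_k)$ for all $k$. If $x\in D\in\mc D_i$, then $y_k\in D$ for all
$k\geq i$. So, by Claim \ref{clm:discrete}, no point other than $x$ is a cluster point of
$(y_k)_{k<\oo}$. Since $g^*$ is decreasing in $k$, every subsequence of $(y_k)_{k<\oo}$ has a
cluster point. Thus every subsequence clusters at $x$, which means that $y_k\to x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A quasi-developable $\beta$-space satisfies the assumptions of Theorem \ref{thm:semi}, by
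Fact \ref{fact:basic}(\ref{f:two}). So it is perfect, and hence developable by
Fact \ref{fact:basic}(\ref{f:three}).
\end{proof}

\section{A non-developability result from ladder systems}\label{sec:example}

In view of (\ref{it:ww}) and (\ref{it:pc}), one might expect Theorem \ref{thm:main} to hold with
a point-countable base in place of a quasi-development. Here we show that it does not.

For $E\subseteq\omg$ and $n\leq\oo$, let $[E]^n$ denote the set of strictly increasing sequences
of length $n$ from $E$. We give $\omg$ the order topology and $\omega_1^n$ the product topology,
and we consider the subspace
\[
Y=[\omg]^\oo\subseteq\omega_1^\oo.
\]

\begin{thm}\label{thm:example}
$Y$ is a zero-dimensional, \v Cech-complete $\beta$-space with a point-countable base. It is not
weakly $\theta$-refinable, and so it is not quasi-developable.
\end{thm}

A non-developable \v Cech-complete space with a point-countable base was constructed by
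S.~W.~Davis \cite{Da}. What we add is the $\beta$-property, and this is where a ladder system
comes in.

To see that $Y$ is not weakly $\theta$-refinable, we need a routine consequence of the pressing
down lemma. Call a club $E\subseteq\omg$ \emph{homogeneous} for a set $O\subseteq\omega_1^n$ if
either $[E]^n\subseteq O$ or $[E]^n\cap O=\emptyset$. This property passes to smaller clubs.
Hence, if each of countably many sets has a homogeneous club, then one club works for all of
them.

\begin{lemma}\label{lm:homog}
Every open subset of $Y$ has a homogeneous club.
\end{lemma}

\begin{proof}
We first show, by induction on $n<\oo$, that every open $O\subseteq\omega_1^n$ has a homogeneous
club. This is trivial for $n=0$. Let $O\subseteq\omg\times\omega_1^n$ be open. For
$\xi<\alpha<\omg$, let $O_{\xi,\alpha}$ be the union of all open $W\subseteq\omega_1^n$ with
$(\xi,\alpha]\times W\subseteq O$. For each $\alpha$, choose a club $E_\alpha$ which is
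homogeneous for all the sets $O_{\xi,\alpha}$ with $\xi<\alpha$, and put
\[
S=\{\alpha<\omg:[E_\alpha]^n\subseteq O_{\xi,\alpha}\text{ for some }\xi<\alpha\}.
\]

\textbf{Case 1.} $S$ is not stationary. Take a club $E$ which is disjoint from $S\cup\{0\}$ and
is contained in the diagonal intersection of the clubs $E_\alpha$. If
$(\alpha)^\frown s\in[E]^{n+1}\cap O$, then $s\in[E_\alpha]^n$, and $s\in O_{\xi,\alpha}$ for
some $\xi<\alpha$ because $O$ is open. By the choice of $E_\alpha$, this gives $\alpha\in S$,
which is impossible. So $[E]^{n+1}\cap O=\emptyset$.

\textbf{Case 2.} $S$ is stationary. By pressing down, a single $\xi$ witnesses $\alpha\in S$ for
all $\alpha$ in an unbounded set $S'\subseteq S$. Let $\alpha(\gamma)=\min(S'\setm\gamma)$, and
let $E$ consist of the ordinals above $\xi$ in the diagonal intersection of
$(E_{\alpha(\gamma)})_{\gamma<\omg}$. If $(\gamma)^\frown s\in[E]^{n+1}$, then
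$\gamma\in(\xi,\alpha(\gamma)]$ and
$s\in[E_{\alpha(\gamma)}]^n\subseteq O_{\xi,\alpha(\gamma)}$. So $[E]^{n+1}\subseteq O$.

\medskip

Now let $O\subseteq Y$ be open. There are open sets $O_n\subseteq\omega_1^n$ such that
\[
O=\{y\in Y:y\uhr n\in O_n\text{ for some }n<\oo\}.
\]
Let $E$ be homogeneous for every $O_n$. If $[E]^n\subseteq O_n$ for some $n$, then
$[E]^\oo\subseteq O$. Otherwise $[E]^\oo\cap O=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The space $\omega_1^\oo$ is Hausdorff and zero-dimensional. It is also \v Cech-complete, being a
countable product of locally compact spaces. Each condition $y(i)<y(i+1)$ defines an open subset
of it, so $Y$ is a $G_\delta$ subspace and inherits these properties.

\begin{clm}
$Y$ has a point-countable base.
\end{clm}

\begin{proof}
Given $n<\oo$ and countable ordinals $\lambda_i\leq\alpha_i$ for $i\leq n$, with each $\lambda_i$
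zero or a successor, consider the open set
\[
\{y\in Y:\lambda_i\leq y(i)\leq\alpha_i<y(n+1)\text{ for all }i\leq n\}.
\]
The sets of this form with $\alpha_i=a(i)$ make up a local base at $a\in Y$. If a point $y$ lies
in such a set, then all the parameters $\lambda_i,\alpha_i$ are below the countable ordinal
$y(n+1)$. So $y$ lies in only countably many of them.
\end{proof}

\begin{clm}
$Y$ is a $\beta$-space.
\end{clm}

\begin{proof}
Fix a ladder system on $\omg$: for each limit ordinal $\delta<\omg$, let $L_\delta$ be a cofinal
subset of $\delta$ of order type $\oo$. For all other $\delta<\omg$, let $L_\delta=\emptyset$.
Given $a\in Y$ and $k<\oo$, let $g(k,a)$ be the set of all $y\in Y$ such that, for every
$i\leq k$,
\begin{enumerate}[(i)]
\item\label{g:one} $y(i)\leq a(i)<y(i+1)$, and
\item\label{g:two} $\xi<y(i)$ for all $\xi\in L_{a(i+1)}$ with $\xi<a(i)$.
\end{enumerate}
Since $a(i)<a(i+1)$, only finitely many $\xi$ occur in (\ref{g:two}). So $g(k,a)$ is open, and it
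clearly contains $a$.

Suppose that $x\in g(k,a_k)$ for all $k<\oo$. The space $\omega_1^\oo$ is sequentially compact,
so there is an infinite $K\subseteq\oo$ such that $(a_k)_{k\in K}$ converges to some
$a\in\omega_1^\oo$. We have to check that $a\in Y$. By (\ref{g:one}),
$x(i)\leq a_k(i)<x(i+1)$ whenever $k\geq i$. Hence, for every $i$,
\[
a(i)\leq x(i+1)\leq a(i+1).
\]

Assume that $a(i)=a(i+1)=\delta$, so that $x(i+1)=\delta$ as well. For $k\in K$ with $k>i$, we
have $a_k(i)<\delta\leq a_k(i+1)$, and both $a_k(i)$ and $a_k(i+1)$ converge to $\delta$. It
follows that $\delta$ is a limit ordinal and, as $[0,\delta]$ is open, that $a_k(i+1)=\delta$ for
all large $k\in K$. Since $x(i)<\delta$, we can pick $\xi\in L_\delta$ with $x(i)\leq\xi$. For
large $k\in K$, we have $\xi\in L_{a_k(i+1)}$ and $\xi<a_k(i)$. Now (\ref{g:two}) gives
$\xi<x(i)$, a contradiction. Thus $a$ is strictly increasing.
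\end{proof}

\begin{clm}
$Y$ is not weakly $\theta$-refinable.
\end{clm}

\begin{proof}
Suppose otherwise, and consider the open cover by the sets
$U_\alpha=\{y\in Y:y(0)\leq\alpha\}$, $\alpha<\omg$. By Fact \ref{fact:basic}(\ref{f:one}), it has
partial refinements $\mc V_n$, $n<\oo$, such that each point has order $1$ in one of them. Use
Lemma \ref{lm:homog} to find a club $E$ which is homogeneous for all the open sets
$Y\setm A(\mc V_n)$ and $Y\setm B(\mc V_n)$. Pick a point of $[E]^\oo$ and an $n$ such that this
point has order $1$ in $\mc V=\mc V_n$. By homogeneity, every point of $[E]^\oo$ has order $1$
in $\mc V$.

The family $\mc V'=\{\mc V(y):y\in[E]^\oo\}$ has size at most $|Y|=2^{\aleph_0}$, so there is an
injection $r:\mc V'\to2^\oo$. For $m<\oo$, let
\[
O_m=\bigcup\{V\in\mc V':r(V)(m)=0\}.
\]
A point $y\in[E]^\oo$ lies in $O_m$ exactly when $r(\mc V(y))(m)=0$. Take a club $E'\subseteq E$
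which is homogeneous for every $O_m$. Then $r(\mc V(y))$, and hence $\mc V(y)$, is the same for
all $y\in[E']^\oo$. So $[E']^\oo$ is contained in a single $U_\alpha$. This is impossible, as
$E'$ is unbounded.
\end{proof}

By Fact \ref{fact:basic}(\ref{f:two}), $Y$ is not quasi-developable either, and the proof is
complete.
\end{proof}

\section{Closing remarks and open problems}\label{sec:problems}

For $\beta$-spaces, a quasi-development guarantees developability and a point-countable base does
not. The first statement applies in particular to $w\Delta$-spaces. Our example says nothing
about that smaller class, for the following reason.

\begin{prop}
$Y$ is not a $w\Delta$-space.
\end{prop}

\begin{proof}
Let $\mc G_k$, $k<\oo$, be open covers of $Y$. Let $O_k$ be the open set of all $w\in Y$ such
that some member of $\mc G_k$ contains both
\[
(w(0),w(3),w(4),w(5),\dots)\quad\text{and}\quad(w(1),w(2),w(4),w(5),\dots).
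\]
This set meets $[E]^\oo$ for every club $E$. Indeed, take $a\in[E]^\oo$ such that $a(0)$ and
$a(1)$ are limit points of $E$, and a set $G\in\mc G_k$ containing $a$. If $\xi<a(0)<\eta<a(1)$
and the ordinals $\xi,\eta\in E$ are large enough, then $G$ witnesses that
$(\xi,a(0),\eta,a(1),a(2),\dots)\in O_k$.

By Lemma \ref{lm:homog}, there is therefore a club $E$ with $[E]^\oo\subseteq O_k$ for all $k$.
Choose $x\in[E]^\oo$ and ordinals $x(0)<\alpha_0<\alpha_1<\dots$ in $E$ with supremum $x(1)$.
Since $(x(0),\alpha_k,\alpha_{k+1},x(1),x(2),\dots)\in O_k$, we get
\[
y_k=(\alpha_k,\alpha_{k+1},x(2),x(3),\dots)\in\st(x,\mc G_k).
\]
In $\omega_1^\oo$, the points $y_k$ converge to $(x(1),x(1),x(2),\dots)\notin Y$. So they have no
cluster point in $Y$.
\end{proof}

We have not been able to decide the following.

\begin{prob}
Is every regular $w\Delta$-space with a point-countable base developable?
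\end{prob}

By Theorem \ref{thm:refine} and (\ref{it:pc}), it would be enough to show that such a space is
weakly $\theta$-refinable. A positive answer would also follow from one to the next question.

\begin{prob}
Is every regular meta-Lindel\"of $w\Delta$-space $\theta$-refinable?
\end{prob}

\end{document}
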